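\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ma}{\mathfrak a}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\abgd}{\alpha,\beta,\gamma,\delta}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A longer mollifier for the fourth moment]{A longer mollifier for the fourth moment of Dirichlet $L$-functions}
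\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate, with a power saving, the fourth moment of the central values $L(\frac12,\chi)$ over the primitive characters modulo $q$, weighted by the square of an arbitrary Dirichlet polynomial of length $q^{\frac1{12}-\ve}$. The result is unconditional and holds for every $q\not\equiv2\pmod 4$. The previous length, due to Gao, Wu and Zhao, was $q^{\frac1{22}-\ve}$. For characters of a fixed parity and with arbitrary shifts we reach the length $q^{\frac{43}{768}-\ve}$, which exceeds $q^{\frac1{18}}$, and we reach $q^{\frac1{12}-\ve}$ under the Ramanujan--Petersson conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Mollifiers, amplifiers and resonators all lead to moments of $L$-functions weighted by a Dirichlet polynomial, and what they deliver depends on how long that polynomial may be. This paper concerns the fourth moment in the family of primitive characters to a single large modulus $q\not\equiv2\pmod4$. We write $\sum^*$ for a sum over these characters and $\vp^*(q)\gg q^{1-\ve}$ for their number. Throughout, $\theta\in[0,\frac7{64}]$ is a number such that the Hecke eigenvalues of all Maa{\ss} newforms satisfy $\lambda(n)\ll_\ve n^{\theta+\ve}$. H.~Kim and P.~Sarnak \cite{Kim03} proved that $\theta=\frac7{64}$ is admissible, and the Ramanujan--Petersson conjecture asserts that $\theta=0$ is.

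The leading term of the mean value of $|L(\frac12,\chi)|^4$ was found by D.~R.~Heath-Brown \cite{HB81} and K.~Soundararajan \cite{Sou07}. For prime $q$, M.~P.~Young \cite{You11} obtained the full main term predicted in \cite{CFKRS05} with a power saving, and his error term was reduced to $q^{-\frac1{20}+\ve}$ in \cite{BFKMM17a,BFKMM17b}. X.~Wu \cite{Wu23} treated all moduli, with the error term $q^{-\frac{1-6\theta}{14}+\ve}$.

To insert a Dirichlet polynomial one needs twisted moments. For $\ma\in\{0,1\}$ and positive integers $h,k$ coprime to $q$, put
\begin{multline*}
\mathcal M^{\ma}_{h,k}(\abgd)\\
=\frac2{\vp^*(q)}\sums_{\chi(-1)=(-1)^\ma}L(\tfrac12+\alpha,\chi)L(\tfrac12+\beta,\chi)L(\tfrac12+\gamma,\ol\chi)L(\tfrac12+\delta,\ol\chi)\chi(h)\ol\chi(k).
\end{multline*}
Such moments were evaluated for prime moduli by B.~Hough \cite{Hou16}, R.~Zacharias \cite{Zac19} and D.~Liu \cite{Liu24}, and for certain prime powers by P.~Gao and L.~Zhao \cite{GZ25}. The strongest result known to us is that of Gao, Wu and Zhao \cite{GWZ25}, who obtained the error term $q^{-\frac1{20}+\ve}(h+k)^{\frac3{10}}$ for all $q$. For the moment weighted by $|A(\frac12,\chi)|^2$, where
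\begin{equation}\label{eqA}
A(\tfrac12,\chi)=\sum_{h\le y}\frac{a_h\chi(h)}{\sqrt h},\qquad a_h\ll h^\ve,
\end{equation}
their error term is $q^{-\frac1{20}+\ve}y^{\frac{11}{10}}$. This allows $y\le q^{\frac1{22}-\ve}$. Our aim is to enlarge this range.

We first describe the main term. Let
\[
X_\ma(s)=\Big(\frac q\pi\Big)^{-s}\frac{\Gamma\big(\frac{1/2-s+\ma}2\big)}{\Gamma\big(\frac{1/2+s+\ma}2\big)},\qquad
Z_{h,k}(\abgd)=\sum_{\substack{hm_1m_2=kn_1n_2\\(m_1m_2n_1n_2,q)=1}}\frac{m_1^{-\alpha}m_2^{-\beta}n_1^{-\gamma}n_2^{-\delta}}{(m_1m_2n_1n_2)^{1/2}}.
\]
The series depends on $h,k$ only through $h/k$. For $(h,k)=1$ its Euler product gives the meromorphic continuation (see \cite[Lemma 4.2 and Section 5]{GWZ25})
\begin{multline}\label{eqZ}
Z_{h,k}(\abgd)=\frac{Y_h(\abgd)Y_k(\gamma,\delta,\alpha,\beta)}{(hk)^{1/2}}\\
\times\frac{\zeta_q(1+\alpha+\gamma)\zeta_q(1+\alpha+\delta)\zeta_q(1+\beta+\gamma)\zeta_q(1+\beta+\delta)}{\zeta_q(2+\alpha+\beta+\gamma+\delta)},
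\end{multline}
where $\zeta_q(s)=\zeta(s)\prod_{p\mid q}(1-p^{-s})$ and
\[
Y_h(\abgd)=h^{-\gamma}\sum_{d\mid h}d^{\gamma-\delta}\prod_{p\mid d}\frac{(1-p^{-1-\alpha-\gamma})(1-p^{-1-\beta-\gamma})}{1-p^{-2-\alpha-\beta-\gamma-\delta}}.
\]
For $\bs=(s_1,s_2,s_3,s_4)$ and $\{i,j,i',j'\}=\{1,2,3,4\}$, set
\[
\mathcal Z_{ij}(\bs)=X_\ma(s_{i'})X_\ma(s_{j'})Z_{h,k}(s_i,s_j,-s_{i'},-s_{j'}),\qquad \mathcal Z(\bs)=\sum_{i<j}\mathcal Z_{ij}(\bs).
\]
The usual main term with six summands is then
\[
\mathfrak M^\ma_{h,k}(\abgd)=X_\ma(\gamma)X_\ma(\delta)\mathcal Z(\alpha,\beta,-\gamma,-\delta).
\]
It is holomorphic at the origin (Lemma \ref{lemZ}), and we write $\mathfrak M_{h,k}$ for the value of $\frac12(\mathfrak M^0_{h,k}+\mathfrak M^1_{h,k})$ there.

\subsection{Main results}
The first two theorems concern the whole family at the central point.

\begin{theorem}\label{thm1}
Let $1\le h,k\le q^{\frac16}$ and $(hk,q)=1$. Then
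\[
\frac1{\vp^*(q)}\sums_{\chi\md q}|L(\tfrac12,\chi)|^4\chi(h)\ol\chi(k)=\mathfrak M_{h,k}+O\Big(q^{-\frac1{14}+\ve}(h+k)^{\frac37}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $A$ be as in \eqref{eqA} with $1\le y\le q^{\frac1{12}}$. Then
\[
\frac1{\vp^*(q)}\sums_{\chi\md q}|L(\tfrac12,\chi)|^4|A(\tfrac12,\chi)|^2=\sum_{\substack{h,k\le y\\(hk,q)=1}}\frac{a_h\ol{a_k}}{\sqrt{hk}}\,\mathfrak M_{h,k}+O\Big(q^{-\frac1{14}+\ve}y^{\frac67}\Big).
\]
\end{theorem}

The third theorem separates the two parities and allows shifts.

\begin{theorem}\label{thm3}
Let $\ma\in\{0,1\}$, let $\abgd$ have real parts $O(1/\log q)$, and put $\Delta=(1+|\alpha|)(1+|\beta|)(1+|\gamma|)(1+|\delta|)$. Let $a_h\ll h^\ve$ and $y\ge1$, and suppose that
\[
\mathcal E:=\min\Big\{q^{-\frac1{20}}y^{\frac9{10}},\ q^{-\frac{1-3\theta}{14}}y^{\frac67}\Big\}\le1.
\]
Then
\[
\sum_{\substack{h,k\le y\\(hk,q)=1}}\frac{a_h\ol{a_k}}{\sqrt{hk}}\,\mathcal M^\ma_{h,k}(\abgd)=\sum_{\substack{h,k\le y\\(hk,q)=1}}\frac{a_h\ol{a_k}}{\sqrt{hk}}\,\mathfrak M^\ma_{h,k}(\abgd)+O\big(q^\ve\mathcal E\Delta^{O_\ve(1)}\big).
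\]
\end{theorem}

\begin{remark}
We compare these statements with earlier work and with what one expects.
\begin{itemize}
\item The error term of \cite[Theorem 1.2]{GWZ25} is $q^\ve(y^{22}/q)^{1/20}$, and that of Theorem \ref{thm2} is $q^\ve(y^{12}/q)^{1/14}$. The saving $q^{-1/14}$ is the one that \cite{Wu23} gives for the untwisted moment when $\theta=0$.
\item For $\ma=0$ the left-hand side in Theorem \ref{thm3} is exactly the mollified moment of \cite[Theorem 1.2]{GWZ25}. The first entry of $\mathcal E$ replaces $y^{11/10}$ there by $y^{9/10}$. The second gives a power saving for $y\le q^{\frac1{12}-\frac\theta4-\ve}$, hence unconditionally for $y\le q^{\frac{43}{768}-\ve}$.
\item The natural goal is the length $q^{\frac14-\ve}$. It would match the asymptotic formula of S.~Bettin, H.~M.~Bui, X.~Li and M.~Radziwi{\l}{\l} \cite{BBLR20} for $\zeta(s)$. It would also match the upper bound of V.~Blomer, P.~Humphries, R.~Khan and M.~B.~Milinovich \cite{BHKM20} for prime $q$, who note that their method needs an additional $t$-average to give an asymptotic formula. We do not reach this goal. At $y=q^{1/12}$ both Propositions \ref{probal} and \ref{prounb} below cease to save a power. The critical case is a sum of the Kloosterman sums $S(h\ol kn_1n_2n_3n_4,\pm1;q)$ with all $n_i\asymp q^{1/3}$.
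\end{itemize}
\end{remark}

As in \cite{You11,Wu23,GWZ25}, we divide the moment into balanced terms, which are treated by spectral theory, and unbalanced terms, which are treated as bilinear forms. Our argument differs from theirs in three respects.

First, we write the moment symmetrically in the four shifts and multiply it by their Vandermonde determinant. All six main terms then come from diagonals, and no off-diagonal main term has to be computed. This extends the familiar device of giving a weight function zeros at unwanted poles, used for instance in \cite{You11,BHKM20}.

Second, we choose the decomposition so that, when the two parities are added, the balanced terms produce only Kloosterman sums whose arguments have the same sign, except in a short initial range. In the range that matters, the spectral expansion of such sums contains only holomorphic forms. (The underlying property of Bessel functions is well known; compare \cite[Section 5.5]{Iwa97}.) Deligne's bound then takes the place of the Ramanujan--Petersson conjecture.

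Third, in the unbalanced terms we keep both $h$ and $k$, together with the longest of the four variables, inside the Cauchy--Schwarz inequality.

\subsection{Upper bounds for sums of Kloosterman sums}
We call a smooth function $W$ \emph{flat} if it is supported in a fixed compact subset of $(0,\infty)$ and $W^{(j)}\ll_jq^{j\ve}$ for all $j\ge0$. We write $A\lle B$ for $A\ll q^{O(\ve)}B$.

The balanced terms are controlled by the following variant of \cite[Theorem 1.3]{GWZ25}. Like that result, it relies on an idea of Blomer and D.~Mili\'cevi\'c \cite{BM15}. Its last assertion is the one that matters for Theorem \ref{thm2}.

\begin{theorem}\label{thmK}
Let $s,u,v$ be positive integers with $(u,v)=1$, let $M,N\ge1$ and $T>0$, and suppose that $s,u,v,M,N,T^{\pm1}\le q^{O(1)}$. Put $Q=uv$, $Q_*=Q/(s,Q)$ and $T_1=1+T$. If $W$ is flat and $|a_m|,|b_n|\le1$, then
\[
\sum_{\substack{m\le M\\ n\le N}}a_mb_n\sum_{(l,v)=1}\frac{S(sm\ol v,\pm n;ul)}{ul\sqrt v}W\Big(\frac{4\pi\sqrt{smn}}{Tul\sqrt v}\Big)\lle\frac{1+T^{-\frac12}}{T_1}\Big(T_1^2+\frac NQ\Big)^{\frac12}(MN\mathcal A)^{\frac12},
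\]
where
\[
\mathcal A=\Big(T_1^2+\frac{M^2}{Q_*}\Big)^{\frac12}\min\Big\{T_1^2+\frac s{Q_*},\ s^{2\theta}\Big(T_1^2+\frac{s^{1/2}}{Q_*}\Big)\Big\}^{\frac12}.
\]
If the sign is $+$ and $T\ge q^{2\ve}$, then $\mathcal A$ may be replaced by $\mathcal A_0=T_1^2+M/Q_*$.
\end{theorem}

For the unbalanced terms, let $1\le y\le q^{1/6}$ and $H,K\le y$. We consider sequences $(b_h)_{h\le H}$ and $(c_k)_{k\le K}$, supported on integers coprime to $q$, such that
\begin{equation}\label{eqadm}
\|b\|_2,\ \|c\|_2\ll1,\qquad K\|b\|_1\|c\|_\infty\ll y,\qquad H\|b\|_\infty\|c\|_1\ll y,\qquad \|b\|_1\|c\|_1\ll\Lambda.
\end{equation}

\begin{theorem}\label{thmB}
Assume \eqref{eqadm}. Let $A,M\ge1$ with $A\lle q$ and $AM\lle q^{4/3}$. If $W$ is flat and $\|\lambda\|_2\le1$, then
\begin{multline*}
\frac1{q\vp^*(q)\sqrt M}\sums_{\chi\md q}\tau(\ol\chi)^2\sum_{h,k}\sum_{a\le A}\sum_mb_hc_k\lambda_aW\Big(\frac mM\Big)\chi(\pm ham)\ol\chi(k)\\
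\lle\Big(\frac Aq\Big)^{\frac12}+\frac{\Lambda+y^{1/2}}{q^{1/12}},
\end{multline*}
where $\tau(\chi)$ denotes the Gauss sum.
\end{theorem}

\subsection{Notation}
The number $\ve>0$ is arbitrarily small, and may be multiplied by an absolute constant from one occurrence to the next. A quantity is \emph{negligible} if it is $O_B(q^{-B})$ for every $B$. We write $e(x)=e^{2\pi ix}$ and $\wh f(\xi)=\int f(x)e(-x\xi)\,dx$, and $\wt f$ is the Mellin transform of $f$ in all its variables. For a function $F$ of four variables, $\wh F$ is the Fourier transform in the last two only. If $\bs\in\mathbb C^4$ and $z\in\mathbb C$, then $\bs+z$ is obtained by adding $z$ to every coordinate. We freely use the divisor bound and the estimate $\sum_{0<|n|\le x}(n,c)\ll xc^\ve$, valid for all $x>0$.

\section{Auxiliary lemmas}

\subsection{Functional equation and Poisson summation}
Let $\chi$ be primitive with $\chi(-1)=(-1)^\ma$, and let $\omega_\chi=\tau(\chi)/(i^\ma\sqrt q)$. Then $\omega_{\ol\chi}=\ol\omega_\chi$, $\omega_\chi^2=\chi(-1)\tau(\chi)^2/q$, and
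\begin{equation}\label{eqFE}
L(\tfrac12+s,\chi)=\omega_\chi X_\ma(s)L(\tfrac12-s,\ol\chi),\qquad X_\ma(s)X_\ma(-s)=1.
\end{equation}
For $f\in C_c^\infty(0,\infty)$, Poisson summation gives
\begin{equation}\label{eqPoisson}
\sum_n\chi(n)f(n)=\frac{\tau(\chi)}q\sum_{m\in\mathbb Z}\ol\chi(m)\wh f\Big(\frac mq\Big).
\end{equation}
The Mellin transforms of the cosine and the sine show that, for $m>0$ and $\sigma<\frac12$,
\begin{equation}\label{eqMellin}
\frac{i^\ma}{\sqrt q}\Big(\wh f\Big(\frac mq\Big)+(-1)^\ma\wh f\Big(-\frac mq\Big)\Big)=\frac1{2\pi i}\int_{(\sigma)}\wt f(\tfrac12+s)X_\ma(s)m^{s-\frac12}\,ds.
\end{equation}

\subsection{Orthogonality}
\begin{lemma}\label{lemorth}
For $(mn,q)=1$ we have
\begin{align}
\sums_{\chi\md q}\chi(m)\ol\chi(n)&=\sum_{d\mid(q,m-n)}\vp(d)\mu\Big(\frac qd\Big),\label{eqorth1}\\
\sums_{\chi\md q}\tau(\ol\chi)^2\chi(n)&=\sum_{\substack{d\nu=q\\(d,\nu)=1}}\vp(d)\mu(\nu)S(n\ol\nu^2,1;d).\label{eqorth2}
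\end{align}
\end{lemma}
\begin{proof}
The first formula is standard. For the second, open the two Gauss sums and apply \eqref{eqorth1}. If $q=d\nu$ and $(x_0,d)=1$, then the sum of $e(x/q)$ over the units $x$ modulo $q$ with $x\equiv x_0\md d$ is $\mu(\nu)e(x_0\ol\nu/d)$ when $(d,\nu)=1$, and zero otherwise. Using this twice gives \eqref{eqorth2}.
\end{proof}

\subsection{Two exponential sums}
\begin{lemma}\label{lemSel}
For $c\ge1$ and integers $f,r_3,r_4$ we have
\[
\sum_{\substack{m_3,m_4\md c\\m_3m_4\equiv f\md c}}e\Big(\frac{r_3m_3+r_4m_4}c\Big)=\sum_{\ell\mid(c,r_3,r_4)}\ell\,S\Big(f,\frac{r_3r_4}{\ell^2};\frac c\ell\Big).
\]
\end{lemma}
\begin{proof}
Detect the congruence by $c^{-1}\sum_{\ell\mid c}\sum_xe(x(f-m_3m_4)\ell/c)$, where $x$ runs over the units modulo $c/\ell$. The sum over $m_3,m_4$ vanishes unless $\ell\mid(r_3,r_4)$. In that case it equals $c\ell\,e(\ol xr_3r_4/(c\ell))$.
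\end{proof}

\begin{lemma}\label{lemcorr}
Let $(b',d)=1$, $j\ne0$ and $j_0=(j,d^\infty)$. For every integer $b$,
\[
\sum_{\substack{x\md d\\(x(x+j),d)=1}}e\Big(\frac{b\ol x-b'\ol{(x+j)}}d\Big)\ll(j_0d)^{\frac12+\ve}.
\]
\end{lemma}
\begin{proof}
Write $j=j_0j_1$ and put $u\equiv1+j\ol x\md{j_0d}$. Then $u$ runs once over the units modulo $j_0d$ of the form $1+j_0t$ with $(t,d)=1$, and $\ol u\equiv1-j\ol{(x+j)}\md{j_0d}$. The summand is therefore $e(\ol{j_1}(bu+b'\ol u-b-b')/(j_0d))$. M\"obius inversion replaces the conditions on $u$ by congruences $u\equiv1\md{j_0g}$ with $g\mid d$, and we detect these by additive characters. For each $g$ we obtain an average of Kloosterman sums $S(*,b'\ol{j_1};j_0d)$ with coefficients of modulus one. Weil's bound \cite[Corollary 11.12]{IK04} finishes the proof.
\end{proof}

\section{Outline of the treatment of the moments}\label{secout}

From now on $h,k\le q^{1/6}$. By \eqref{eqFE},
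\[
\mathcal M^\ma_{h,k}(\abgd)=X_\ma(\gamma)X_\ma(\delta)\mathcal L(\alpha,\beta,-\gamma,-\delta),
\]
where
\[
\mathcal L(\bs)=\frac2{\vp^*(q)}\sums_{\chi(-1)=(-1)^\ma}\ol\omega_\chi^{\,2}\chi(h)\ol\chi(k)\prod_{i=1}^4L(\tfrac12+s_i,\chi).
\]
Both $\mathcal L$ and $\mathcal Z$ are symmetric in $s_1,\dots,s_4$. We shall estimate
\[
E(\bs)=E_\ma(\bs;h,k)=V(\bs)\big(\mathcal L(\bs)-\mathcal Z(\bs)\big),\qquad V(\bs)=\prod_{i<j}(s_i-s_j).
\]

\begin{lemma}\label{lemZ}
In the tube $\max_i|\Re s_i|\le\frac14$, $\sum_i|\Re s_i|\le\frac34$, the functions $V\mathcal Z_{ij}$ and $\mathcal Z$ are holomorphic. There we have
\begin{equation}\label{eqZb}
V(\bs)\mathcal Z_{ij}(\bs)\lle q^{-\Re(s_{i'}+s_{j'})}(1+|\bs|)^{O(1)},\qquad E(\bs)\ll(q+|\bs|)^{O(1)},
\end{equation}
and
\begin{equation}\label{eqEFE}
E_\ma(\bs;h,k)=E_\ma(-\bs;k,h)\prod_{i=1}^4X_\ma(s_i).
\end{equation}
\end{lemma}
\begin{proof}
We use \eqref{eqZ}. In the tube, the zeta function in the denominator has argument of real part at least $\frac54$, and $Y_hY_k\ll(hk)^{1/4+\ve}$. The poles of the numerator are cancelled by $V$. Hence $V\mathcal Z_{ij}$ is holomorphic, and \eqref{eqZb} follows from Stirling's formula and the convexity bound. The holomorphic function $V\mathcal Z$ is antisymmetric, so it is divisible by $V$.

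The analogue of \eqref{eqEFE} for $\mathcal L$ follows from \eqref{eqFE} on replacing $\chi$ by $\ol\chi$. For $\mathcal Z$ it follows from $Z_{h,k}(\abgd)=Z_{k,h}(\gamma,\delta,\alpha,\beta)$, which matches the pair $\{i,j\}$ with its complement. Finally, $V(-\bs)=V(\bs)$.
\end{proof}

Until Section \ref{secproof} we fix $\bs$ with $\Re s_i\ll1/\log q$ and $|s_i|\le q^\ve$. Put
\[
G(z)=e^{z^2}\prod_{i=1}^4\Big(1-\frac{\sin^2\pi z}{\cos^2\pi s_i}\Big),\qquad g(z)=q^{-4z}\prod_{i=1}^4X_\ma(-s_i-z).
\]
The function $G$ is even, does not depend on $\ma$, and has $G(0)=1$. Its $i$-th factor vanishes on $\pm s_i+\frac12+\mathbb Z$, so $gG$ is entire. By Stirling's formula, $G$ and $gG$ are $\ll_Bq^{O(\ve B)}e^{-|z|}$ in the strip $|\Re z|\le B$, for every $B\ge1$.

We call $w$ a \emph{cutoff} if, for all $j$ and $B$,
\[
x^jw^{(j)}(x)\ll_{j,B}q^{(j+1)\ve}\big(1+q^{-\ve}(x+x^{-1})\big)^{-B}\qquad(x>0).
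\]
Shifting contours shows that the functions $w_1,w_2$ defined by
\[
\wt w_1(z)=G(z),\qquad \wt w_2(z)=\frac{g(z)-g(0)}zG(z)
\]
are cutoffs. The \emph{balanced} and \emph{unbalanced terms} are, respectively,
\begin{align*}
I(w,N)=I_\ma(w,N)&=\frac1{2\pi i}\int_{(0)}E(\bs+z)\wt w(z)N^z\,dz,\\
\mathcal U(R)&=\frac1{2\pi i}\int_{(1/8)}E(\bs+z)g(z)G(z)R^z\,\frac{dz}z.
\end{align*}
A dagger on any symbol means that $(\bs,h,k)$ is replaced by $(-\bs,k,h)$. Note that $G^\dagger=G$.

\begin{lemma}\label{lemdec}
Let $1\le R\le q^{4/3}$, $N_-=q^2k/h$, $N_+=q^4/R$ and $\mathcal B=\int_{N_-}^{N_+}I(w_1,N)\,dN/N$. Then
\[
E(\bs)=\mathcal B+\mathcal U^\dagger(R)+g^\dagger(0)\big(\mathcal B^\dagger+\mathcal U(R)\big)-I^\dagger(w_2^\dagger,N_-^\dagger).
\]
\end{lemma}
\begin{proof}
Let $P(N)=\frac1{2\pi i}\int_{(1/8)}E(\bs+z)G(z)N^z\,dz/z$, so that $P(N_+)-P(N_-)=\mathcal B$. By \eqref{eqEFE} we have $E_\ma(\bs-z;h,k)=q^{4z}g^\dagger(z)E_\ma(-\bs+z;k,h)$. In particular $E=g^\dagger(0)E^\dagger$, where $E=E(\bs)$. Move the contour in $P(N)$ to $\Re z=-\frac18$ and replace $z$ by $-z$. This gives $E=P(N)+\mathcal U^\dagger(q^4/N)$. Since $N_-N_-^\dagger=q^4$, three instances of this identity are
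\begin{align*}
E&=P(N_-)+\mathcal B+\mathcal U^\dagger(R),\\
E&=g^\dagger(0)\big(P^\dagger(N_-^\dagger)+\mathcal B^\dagger+\mathcal U(R)\big),\\
E&=P(N_-)+g^\dagger(0)P^\dagger(N_-^\dagger)+I^\dagger(w_2^\dagger,N_-^\dagger).
\end{align*}
Add the first two and subtract the third.
\end{proof}

The next two propositions are proved in Sections \ref{secdiag}--\ref{secunb}. We use the increasing function
\[
\mathcal R(C)=q^{-\frac12}C^{\frac14}\min\big\{C+q,\ q^{2\theta}(C+q^{\frac12})\big\}^{\frac14}.
\]

\begin{proposition}\label{probal}
Let $w$ be a cutoff, $q^2k/h\le N\le q^4$ and $C=h^2N/q^2$. Then
\begin{align}
I_\ma(w,N)&\lle\mathcal R(C)+q^{-\frac14},\label{eqbal1}\\
I_0(w,N)+I_1(w,N)&\lle\Big(\frac Cq\Big)^{\frac12}+\Big(\frac{hk}q\Big)^{\frac14}.\label{eqbal2}
\end{align}
\end{proposition}

\begin{proposition}\label{prounb}
Assume \eqref{eqadm} and let $1\le R\le q^{4/3}$. Then
\[
\sum_{h,k}b_hc_k\,\mathcal U(R)\lle R^{\frac38}q^{-\frac12}+(\Lambda+y^{\frac12})q^{-\frac1{12}},
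\]
and the same bound holds with $\mathcal U^\dagger$ in place of $\mathcal U$.
\end{proposition}

\section{Diagonal terms}\label{secdiag}

We begin the proof of Proposition \ref{probal}. Its left-hand sides depend on $h,k$ only through $h/k$, so we may assume that $(h,k)=1$. Apply a smooth dyadic partition of unity to $w$. By \eqref{eqZb}, the pieces outside $[q^{-\ve},q^\ve]$ are negligible. After changing $N$ by a factor at most $q^{\ve}$, we may therefore assume that $w$ is flat and that
\[
T:=\Big(\frac{hN}{kq^2}\Big)^{\frac12}\ge q^{-\ve}.
\]
Note that $C=hkT^2$.

\subsection{Localization}
Fix $W_0\in C_c^\infty(0,\infty)$ with $\wt W_0(0)=1$. For positive $N_i$ with $N_1N_2N_3N_4=N$, put
\[
F_0(\mathbf x)=w\Big(\frac{x_1x_2x_3x_4}N\Big)\prod_{i=1}^3W_0\Big(\frac{x_i}{N_i}\Big)\prod_{i=1}^4x_i^{-\frac12-s_i},\qquad F=\prod_{i<j}(x_i\partial_i-x_j\partial_j)F_0,
\]
and
\[
\mathcal J_\ma=\frac1{(2\pi i)^4}\int_{\Re\bu=0}\wt F_0(\bu+\tfrac12)E(\bu)\,d\bu.
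\]
We have
\[
\wt F_0(\bs+\mathbf z+\tfrac12)=\wt w(z_4)N^{z_4}\prod_{i=1}^3\wt W_0(z_i-z_4)N_i^{z_i-z_4}.
\]
Mellin inversion in the variables $z_i-z_4$ therefore gives
\[
I_\ma(w,N)=\iiint\mathcal J_\ma\,\frac{dN_1\,dN_2\,dN_3}{N_1N_2N_3}.
\]
Moving $z_1,z_2,z_3$ to real part $\pm\frac18$ shows that $\mathcal J_\ma\ll q^{O(1)}\prod_{i\le3}(N_i+N_i^{-1})^{-1/8}$. So it suffices to prove \eqref{eqbal1} and \eqref{eqbal2} for $\mathcal J_\ma$ in place of $I_\ma$, when all $N_i^{\pm1}\le q^{O(1)}$.

Both $F_0$ and $F$ are supported on $x_i\asymp N_i$ and satisfy
\begin{equation}\label{eqF}
\prod_i(N_i\partial_i)^{j_i}F\ll_{\mathbf j}N^{-\frac12}q^{(|\mathbf j|+1)\ve}.
\end{equation}
We use nothing else about $F_0$. Since $E$ is antisymmetric, we may assume that $N_1\le N_2\le N_3\le N_4$.

As $\wt F(\bu+\frac12)=V(\bu)\wt F_0(\bu+\frac12)$, we have
\[
\mathcal J_\ma=\mathcal S^++(-1)^\ma\mathcal S^--\sum_{i<j}D_{ij},
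\]
where
\begin{align*}
\mathcal S^\pm&=\frac1{\vp^*(q)}\sums_{\chi\md q}\ol\omega_\chi^{\,2}\chi(\pm h)\ol\chi(k)\sum_{\mathbf n}F(\mathbf n)\chi(n_1n_2n_3n_4),\\
D_{ij}&=\frac1{(2\pi i)^4}\int_{\Re\bu=0}\wt F_0(\bu+\tfrac12)V(\bu)\mathcal Z_{ij}(\bu)\,d\bu.
\end{align*}

\subsection{Matching the main terms}
Apply \eqref{eqPoisson} to $n_3$ and $n_4$, and then use \eqref{eqorth1}. We obtain
\begin{equation}\label{eqS}
\mathcal S^\pm=\frac1{q\vp^*(q)}\sum_{d\mid q}\vp(d)\mu\Big(\frac qd\Big)\sum_{\substack{hn_1n_2\pm km_3m_4\equiv0\md d\\(n_1n_2m_3m_4,q)=1}}\wh F\Big(n_1,n_2,\frac{m_3}q,\frac{m_4}q\Big).
\end{equation}
Let $\mathcal O^\pm$ be the part of \eqref{eqS} with $hn_1n_2\pm km_3m_4\ne0$. The remaining terms contribute
\[
\frac1q\sum_{\substack{hn_1n_2=k|m_3m_4|\\(n_1n_2m_3m_4,q)=1}}\big(-\operatorname{sgn}(m_3m_4)\big)^\ma\wh F\Big(n_1,n_2,\frac{m_3}q,\frac{m_4}q\Big)
\]
to $\mathcal S^++(-1)^\ma\mathcal S^-$. Insert \eqref{eqMellin} in the last two variables with $\Re u_3=\Re u_4=-\ve$, and use Mellin inversion in the first two with $\Re u_1=\Re u_2=\ve$. The resulting series converges absolutely to $Z_{h,k}(u_1,u_2,-u_3,-u_4)$. Hence this contribution is exactly $D_{12}$.

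Every other pair $\{i,j\}$ contains an index $i\ge3$ and omits an index $i'\le2$. In $D_{ij}$ we move $u_i$ to real part $-\frac14$ and $u_{i'}$ to real part $\frac14$. By Lemma \ref{lemZ} we cross no pole, and $D_{ij}\lle(N_{i'}/(qN_i))^{1/4}\le q^{-1/4}$. Therefore
\begin{equation}\label{eqJO}
\mathcal J_\ma=\mathcal O^++(-1)^\ma\mathcal O^-+O(q^{-\frac14+\ve}).
\end{equation}
The sums $\mathcal O^\pm$ do not depend on $\ma$, so $\mathcal O^-$ is absent from $\mathcal J_0+\mathcal J_1$.

\section{Error terms for the balanced terms}\label{secbal}

Let $c_0$ be a sufficiently large absolute constant. We shall prove that
\begin{align}
\mathcal O^\pm&\lle\mathcal R(C)+q^{-\frac14},\label{eqO1}\\
\mathcal O^+&\lle(C/q)^{\frac12}+q^{-\frac14}\qquad\text{if }T\ge q^{c_0\ve}.\label{eqO2}
\end{align}
If $T<q^{c_0\ve}$, then $C\lle hk$ and $\mathcal R(C)\lle(hk/q)^{1/4}$. In view of \eqref{eqJO}, these two bounds therefore imply Proposition \ref{probal}. Since $m_4\ne0$ in \eqref{eqS}, the sums $\mathcal O^\pm$ are negligible unless $N_4\lle q$, which we now assume.

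\subsection{Reduction to Kloosterman sums}
Fix $d$ and put $\nu=q/d$. In \eqref{eqS}, the condition $(m_3m_4,d)=1$ follows from the congruence and from $(n_1n_2,q)=1$. We remove the other coprimality conditions by M\"obius inversion. This replaces $n_1,n_2,m_3,m_4$ by $g_1n_1,g_2n_2,g_3m_3,g_4m_4$, where $g_i\mid q$ and $(g_3g_4,d)=1$. We fix the $g_i$.

From now on the ordering of the $N_i$ is used only through $N_1,N_2\le N_3\le N_4$. So we may interchange the first two variables if necessary and assume that
\begin{equation}\label{eqorder}
N_1/g_1\le N_2/g_2.
\end{equation}
Put
\[
g_0=(g_1g_2,g_3g_4),\qquad a=hg_1g_2/g_0,\qquad b=kg_3g_4/g_0.
\]
Then $(a,b)=(bg_0,d)=1$, and $an_1n_2\pm bm_3m_4$ is a non-zero multiple of $d$. We also fix $t=(n_1,b)$, and write $n_1=tn$, $b=tv$ and $c=an$, where $(n,v)=1$. The summation condition becomes
\[
cn_2\pm vm_3m_4=dr_2,\qquad r_2\ne0.
\]
There are $\lle1$ choices of $d$, the $g_i$ and $t$, so it suffices to bound the contribution of one choice.

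Define $\Phi$ on $(0,\infty)\times\mathbb R^3$ by
\[
\wh\Phi(x_1,x_2,\xi_3,\xi_4)=\wh F\Big(x_1,\ x_2\mp\frac{kq^2\xi_3\xi_4}{hx_1},\ \xi_3,\ \xi_4\Big).
\]
After eliminating $n_2$, the summand is $\wh\Phi(g_1tn,g_2dr_2/c,g_3m_3/q,g_4m_4/q)$, and the condition is $m_3m_4\equiv\pm dr_2\ol v\md c$. We apply Poisson summation modulo $c$ to $m_3$ and $m_4$, and then Lemma \ref{lemSel}. Up to a factor $\lle1$, the contribution to $\mathcal O^\pm$ is
\begin{multline}\label{eqKl}
\frac d{g_3g_4}\sum_{(n,v)=1}\ \sum_{r_2\ne0}\ \sum_{r_3,r_4\in\mathbb Z}\ \sum_{\ell\mid(c,r_3,r_4)}\frac\ell{c^2}\,S\Big(dr_2\ol v,\pm\frac{r_3r_4}{\ell^2};\frac c\ell\Big)\\
\times\Phi\Big(g_1tn,\frac{g_2dr_2}c,\frac{qr_3}{g_3c},\frac{qr_4}{g_4c}\Big).
\end{multline}

\begin{lemma}\label{lemPhi}
The function $\Phi$ is supported on $x_1\asymp N_1$ and has the following properties.
\begin{enumerate}
\item[(i)] It satisfies \eqref{eqF} with an additional factor $\prod_{i\ge2}(1+|x_i|/(q^\ve N_i))^{-B}$ on the right, for any $B$.
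\item[(ii)] $\Phi(x_1,x_2,0,0)=0$.
\item[(iii)] If $T\ge q^{c_0\ve}$, then $\Phi$ is negligible outside the support of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale each $x_i$ by $N_i$. In the new variables,
\[
\Phi(\mathbf x)=\iint\wh F\Big(x_1,\ x_2\mp\frac{\xi_3\xi_4}{T^2x_1},\ \xi_3,\ \xi_4\Big)e(x_3\xi_3+x_4\xi_4)\,d\xi_3\,d\xi_4.
\]
Here $\wh F$ and its derivatives decay rapidly for $|\xi_3|+|\xi_4|>q^\ve$, and the integrand vanishes unless $x_2\ll1+|\xi_3\xi_4|T^{-2}$. Since $T\ge q^{-\ve}$, differentiating under the integral sign and integrating by parts in $\xi_3,\xi_4$ gives (i).

We have $F=(x_3\partial_3-x_4\partial_4)F_1$ for some $F_1$ of compact support, so $\wh F=(\xi_4\partial_{\xi_4}-\xi_3\partial_{\xi_3})\wh F_1$. This vector field annihilates $\xi_3\xi_4$ and has divergence zero. For $x_3=x_4=0$ the integrand is therefore a divergence, which proves (ii).

For (iii), expand the integrand by Taylor's formula in powers of $\xi_3\xi_4/(T^2x_1)$. If enough terms are taken, the remainder is smaller than any given power of $q$. The $j$-th term contributes a constant multiple of $(T^2x_1)^{-j}(\partial_2\partial_3\partial_4)^jF(\mathbf x)$, which vanishes outside the support of $F$.
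\end{proof}

\subsection{Zero frequencies}
The terms of \eqref{eqKl} with $r_3=r_4=0$ vanish by Lemma \ref{lemPhi}(ii). Suppose that $r_3=0$ and $r_4\ne0$. The Kloosterman sum is then a Ramanujan sum, and is bounded by $(dr_2,c)\le g_1g_2(d,n)(r_2,c)$. The effective ranges are
\[
0<|r_4|\lle\frac{g_4cN_4}q,\qquad0<|r_2|\lle\frac{cN_2}{g_2d},\qquad n\ll\frac{N_1}{g_1}.
\]
Summing trivially in this order, we see that these terms contribute
\[
\lle\frac d{g_4\sqrt N}\cdot\frac{g_4N_4}q\cdot\frac{N_2}{g_2d}\cdot\frac{N_1}{g_1}\cdot g_1g_2=\frac{\sqrt N}{qN_3}.
\]
In the same way the terms with $r_4=0$, $r_3\ne0$ contribute $\lle\sqrt N/(qN_4)$. Now $N\le N_3^3N_4\lle qN_3^3$ and $N\le q^2C$. Hence both contributions are
\[
\lle N^{\frac16}q^{-\frac23}\le(C/q)^{\frac16}q^{-\frac16}\le(C/q)^{\frac12}+q^{-\frac14}.
\]
Since $(C/q)^{1/2}\le\mathcal R(C)$, this is acceptable for \eqref{eqO1} and \eqref{eqO2}.

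\subsection{Non-zero frequencies}
Fix $\ell\le q^{O(1)}$, and put $\ell_0=(a,\ell)$ and $u=a/\ell_0$. The condition $\ell\mid c$ means that $n=l\ell/\ell_0$, that is, $c=\ell ul$. We may assume that $(\ell/\ell_0,v)=1$, and then $l$ is restricted only by $(l,v)=1$. Replacing $r_3,r_4$ by $\ell r_3,\ell r_4$, we have to estimate
\[
\Sigma_\ell=\frac d{g_3g_4\ell}\sum_{r_2r_3r_4\ne0}\ \sum_{(l,v)=1}\frac{S(dr_2\ol v,\pm r_3r_4;ul)}{(ul)^2}\,\Phi\Big(\frac{g_1t\ell ul}a,\frac{g_2dr_2}{\ell ul},\frac{qr_3}{g_3ul},\frac{qr_4}{g_4ul}\Big).
\]
The effective ranges are $ul\asymp L$ and $|r_i|\lle R_i$, where
\[
L=\frac{aN_1}{g_1t\ell},\qquad R_2=\frac{hN_1N_2}{g_0td},\qquad R_3=\frac{g_3LN_3}q,\qquad R_4=\frac{g_4LN_4}q.
\]
Let $Q=uv=ab/(\ell_0t)$ and $Q_*=Q/(d,Q)$. We use \eqref{eqorder}, together with $N_1N_2\le\sqrt N$ and $(d,Q)\le g_1g_2/g_0$. A direct computation gives
\begin{equation}\label{eqsizes}
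\frac{dR_2R_3R_4}{L^2v}=T^2,\qquad\frac{R_3R_4}Q\le\frac{g_2N_1}{g_1N_2}T^2\le T^2,\qquad R_2\le\frac{\nu\sqrt C}t,\qquad Q_*\ge\frac{hk}{\ell_0t}.
\end{equation}

Fix the signs of the $r_i$, and localize smoothly to $|r_i|\asymp R_i'\lle R_i$. Then
\[
x:=\frac{4\pi\sqrt{d|r_2r_3r_4|}}{ul\sqrt v}\asymp T':=\Big(\frac{dR_2'R_3'R_4'}{L^2v}\Big)^{\frac12}\lle T.
\]
We regard the weight as a function of $r_2,r_3,r_4,x$, and separate $r_2,r_3,r_4$ by Mellin inversion. By Lemma \ref{lemPhi}(i), this costs a factor $\lle1$ and leaves a flat function of $x/T'$.

Now apply Theorem \ref{thmK} with $s=d$, $m=|r_2|$ and $n=|r_3r_4|$. Since $(R_2'R_3'R_4')^{1/2}=T'L(v/d)^{1/2}$ and $T'(1+T'^{-1/2})\ll1+T'$, we obtain
\begin{equation}\label{eqSigma}
\Sigma_\ell\lle\frac d{g_3g_4\ell}\cdot\frac{\sqrt v}{L\sqrt N}\cdot L\Big(\frac vd\Big)^{\frac12}\cdot T\mathcal A^{\frac12}\le\frac1{t\ell}\Big(\frac{hk\mathcal A}{\nu q}\Big)^{\frac12}.
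\end{equation}
Here $\mathcal A$ denotes its largest value over the dyadic ranges. By \eqref{eqsizes},
\[
hk\mathcal A\lle(\ell_0\nu^2C)^{\frac12}\big(\ell_0t\min\{C+q,\ q^{2\theta}(C+q^{\frac12})\}\big)^{\frac12}.
\]
Thus $\Sigma_\ell\lle\ell_0^{1/2}\ell^{-1}\mathcal R(C)$. As $\sum_{\ell\le q^{O(1)}}(a,\ell)/\ell\lle1$, this proves \eqref{eqO1}.

Finally, consider $\mathcal O^+$ with $T\ge q^{c_0\ve}$. By Lemma \ref{lemPhi}(iii), only positive $r_2,r_3,r_4$ with $R_i'\asymp R_i$ contribute. The two arguments of the Kloosterman sum then have the same sign, and $T'\asymp T$. The last assertion of Theorem \ref{thmK} allows us to replace $\mathcal A$ in \eqref{eqSigma} by
\[
\mathcal A_0\lle T^2+R_2/Q_*\lle\ell_0\nu T^2.
\]
This gives $\Sigma_\ell\lle\ell_0^{1/2}\ell^{-1}(C/q)^{1/2}$, and \eqref{eqO2} follows. Proposition \ref{probal} is proved. \qed

\section{Unbalanced terms}\label{secunb}

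\subsection{Proof of Theorem \ref{thmB}}
For small $M$ we use the P\'olya--Vinogradov method, as in \cite[Theorem 1.17]{FKM14}. For large $M$ we adapt the counting argument of B.~Kerr, I.~E.~Shparlinski, Wu and P.~Xi \cite{KSWX23}, which goes back to \cite{HB78,CG11}.

By \eqref{eqPoisson} we may assume that $M\lle q$. We may also assume that $\lambda_a=0$ unless $(a,q)=1$. By \eqref{eqorth2}, it suffices to prove that
\begin{equation}\label{eqgoal}
\nu^{-4}|\mathcal K(\psi)|^2\lle\frac Aq+\frac{\Lambda^2+y}{q^{1/6}}
\end{equation}
whenever $q=d\nu$ and $(d,\nu)=1$. Here
\[
\mathcal K(\psi)=\frac1d\sum_{a\le A}\lambda_a\sum_{x\md d}\psi(x)e\Big(\frac{ax}d\Big),
\]
and $\psi$ is supported on the units modulo $d$, where it is given by
\[
\psi(x)=\frac1{\sqrt M}\sum_{h,k}b_hc_k\sum_{(m,q)=1}W\Big(\frac mM\Big)e\Big(\pm\frac{hm\,\ol{k\nu^2x}}d\Big).
\]

Let $0<J_0\le q/A$ and $J=J_0/\nu$. Fix a Schwartz function $\Omega\ge0$ such that $\Omega\ge1$ on $[0,1]$ and $\wh\Omega$ is supported in $[-1,1]$. Apply the Cauchy--Schwarz inequality in $a$, insert the majorant $\Omega(aJ/d)$, and use Poisson summation. For any function $\psi$ modulo $d$ this gives
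\begin{equation}\label{eqCS}
|\mathcal K(\psi)|^2\ll\frac1J\sum_{|j|\le J}|\mathcal C_j|,\qquad\mathcal C_j=\frac1d\sum_{x\md d}\psi(x+j)\ol{\psi(x)}.
\end{equation}

\emph{The case $M\le q^{1/3}$.} Extending the sum over $\ol x$ to all residues, we find that
\[
\mathcal C_0\ll\frac1M\sum_{\substack{hmk'\equiv h'm'k\md d\\m,m'\asymp M}}|b_hb_{h'}c_kc_{k'}|\lle1+\frac{y^2M}d\ll\nu.
\]
The second step uses the divisor bound and the inequality
\begin{equation}\label{eqAMGM}
|b_hb_{h'}c_kc_{k'}|\le|b_hc_{k'}|^2+|b_{h'}c_k|^2.
\end{equation}
For $j\ne0$, Lemma \ref{lemcorr} gives $\mathcal C_j\lle\Lambda^2M(j,d^\infty)^{1/2}d^{-1/2}$. Moreover
\[
\sum_{0<|j|\le J}(j,d^\infty)^{\frac12}\le2J\sum_{j_0\mid d^\infty}j_0^{-\frac12}\lle J.
\]
Taking $J_0=q/A$, we get $\nu^{-4}|\mathcal K(\psi)|^2\lle A/q+\Lambda^2Mq^{-1/2}$. This implies \eqref{eqgoal}.

\emph{The case $M>q^{1/3}$.} Now $M\ge y^2$, and we take $J_0=\min\{q/A,\sqrt M/y\}$, so that $J_0^{-1}\lle1$. By M\"obius inversion $\psi=\sum_{g\mid q}\mu(g)\psi_g$, where in $\psi_g$ the condition $(m,q)=1$ is replaced by $g\mid m$. It suffices to prove \eqref{eqgoal} for each $\psi_g$, and we apply \eqref{eqCS} to this function. Write $g=g_1g_2$ with $g_1\mid d$ and $g_2\mid\nu$, and put $d_1=d/g_1$.

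If $d_1=1$, then trivially $\psi_g\ll\Lambda\sqrt M/g\le\Lambda\sqrt M/d$. In this case \eqref{eqCS} gives $\nu^{-4}|\mathcal K(\psi_g)|^2\lle\Lambda^2/q$, which is enough.

Let $d_1>1$. Put $\kappa=\nu^2/g_2$ and $N_*=q^\ve gd_1/M$. Poisson summation in $m$ shows that, up to a negligible error,
\[
\psi_g(x)\ll\frac{\sqrt M}g\sum_{h,k}|b_hc_k|\ \#\{|n|\le N_*:\ \kappa knx\equiv h\md{d_1}\}.
\]
Each such $n$ is coprime to $d_1$, and in particular is non-zero. Hence, up to a negligible error,
\begin{equation}\label{eqcount}
\mathcal C_j\ll\frac M{g^2d_1}\sum_{\substack{0<|n|,|n'|\le N_*\\ h'\ol{k'n'}-h\ol{kn}\equiv\kappa j\md{d_1}}}|b_hb_{h'}c_kc_{k'}|.
\end{equation}
For $j=0$ the congruence reads $h'kn\equiv hk'n'\md{d_1}$, and \eqref{eqAMGM} gives
\[
\mathcal C_0\lle\frac{MN_*}{g^2d_1}\Big(1+\frac{y^2N_*}{d_1}\Big)\lle1+\frac{y^2}M\ll1.
\]

For $j\ne0$, put $z=kn$ and $z'=k'n'$. The congruence in \eqref{eqcount} says that $\kappa jzz'+hz'-h'z=d_1r$ for some integer $r$ with
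\[
|r|\le r_*:=\frac{\nu^2JK^2N_*^2+2yKN_*}{d_1}.
\]
Equivalently,
\[
(\kappa jz+h)(\kappa jz'-h')=\kappa jd_1r-hh'.
\]
The right-hand side is coprime to $d_1$, so it is non-zero. By the divisor bound, $h,h',j,r$ determine $k,n,k',n'$ in $\lle1$ ways. When $r=0$, the pair $h,h'$ alone determines the non-zero integers $jz,jz'$, and hence $j,k,n,k',n'$, in $\lle1$ ways. Since $\|b\|_1\|c\|_\infty\ll y/K$, we deduce that
\[
\frac1J\sum_{0<|j|\le J}|\mathcal C_j|\lle\frac M{g^2d_1}\cdot\frac{y^2}{K^2}\Big(r_*+\frac1J\Big)\lle\frac{y^2\nu^2J}M+\frac{y^3}d+\frac{y^2M}{dJ}.
\]
Altogether,
\[
\nu^{-4}|\mathcal K(\psi_g)|^2\lle\frac1{J_0}\Big(1+\frac{y^2M}q\Big)+\frac{y^2J_0}M+\frac{y^3}q\ll\frac Aq+\frac{y^2AM}{q^2}+\frac y{\sqrt M}+\frac{y^3\sqrt M}q.
\]
We have $q^{1/3}<M\lle q$, $AM\lle q^{4/3}$ and $y\le q^{1/6}$. So each of the last three terms is $\lle yq^{-1/6}$. This proves \eqref{eqgoal}, and with it Theorem \ref{thmB}. \qed

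\subsection{Proof of Proposition \ref{prounb}}
The hypothesis \eqref{eqadm} is symmetric in the two sequences, so it suffices to treat $\mathcal U$. By \eqref{eqZb}, the part of $\mathcal U(R)$ that comes from $\mathcal Z$ is $\lle q^{-1/4}R^{1/8}\le q^{-1/12}$. Its total contribution is $\lle\Lambda q^{-1/12}$.

In the part that comes from $\mathcal L$, we move the contour to the right and expand the four $L$-functions as Dirichlet series in $n_1,\dots,n_4$. We insert a smooth dyadic partition of unity in each $n_i$. Moving the contour further to the right shows that only the boxes with $n_1n_2n_3n_4\lle R$ matter. In each such box we move the contour back to $\Re z=1/\log q$ and truncate it at $|\Im z|\le q^\ve$. The four variables are now separated, with weights that do not depend on $h$ and $k$.

Let $m\asymp M$ be the longest variable, and let $a\le A$ be the product of the other three. Then $AM\lle R$ and $A\lle R^{3/4}\le q$, and the coefficient of $a$ has $\ell^2$-norm $\lle1$. We detect the parity of $\chi$ by the factor $1+(-1)^\ma\chi(-1)$, and recall that $\ol\omega_\chi^{\,2}=\chi(-1)\tau(\ol\chi)^2/q$. The proposition now follows from Theorem \ref{thmB}. \qed

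\section{Proof of Theorems \ref{thm1}--\ref{thm3}}\label{secproof}

For Theorem \ref{thm1}, let $y=\max\{h,k\}$, and let the two sequences be the indicator functions of $h$ and $k$. Then \eqref{eqadm} holds with $\Lambda=1$.

For Theorems \ref{thm2} and \ref{thm3}, we split the sums into ranges $H/2<h\le H$ and $K/2<k\le K$ with $H,K\le y$. On the integers in these ranges that are coprime to $q$ we take $b_h=q^{-\ve}a_h/\sqrt h$ and $c_k=q^{-\ve}\ol{a_k}/\sqrt k$. Then \eqref{eqadm} holds with $\Lambda=y$.

In the terms $\mathcal B$ and $\mathcal B^\dagger$ of Lemma \ref{lemdec}, the parameter $C$ of Proposition \ref{probal} is at most $y^2q^2/R$. In the term $I^\dagger(w_2^\dagger,N_-^\dagger)$ it equals $hk$.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
In both cases $1\le\Lambda\le y$ and $\Lambda y\le q^{1/6}$. Take $\bs=(\eta,-\eta,2\eta,-2\eta)$ with $|\eta|=1/\log q$. Then $g^\dagger(0)=1$ for both parities, and $w_1$ does not depend on the parity.

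We add the identities of Lemma \ref{lemdec} for $\ma=0$ and $\ma=1$. We estimate $\mathcal B$ and $\mathcal B^\dagger$ by \eqref{eqbal2}, the last term by \eqref{eqbal1}, and the unbalanced terms by Proposition \ref{prounb}. This gives
\[
\sum_{h,k}b_hc_k\big(E_0(\bs;h,k)+E_1(\bs;h,k)\big)\lle\Lambda y\Big(\frac qR\Big)^{\frac12}+\frac{R^{3/8}}{q^{1/2}}+\frac{\Lambda y^{1/2}}{q^{1/4}}+\frac{\Lambda+y^{1/2}}{q^{1/12}}.
\]
Choose $R=(\Lambda yq)^{8/7}$, which is at most $q^{4/3}$. The first two terms then equal $(\Lambda yq^{-1/6})^{3/7}$. The other two are $\ll(\Lambda yq^{-1/6})^{1/2}$, which is no larger. Since $|V(\bs)|\asymp(\log q)^{-6}$, we have shown that
\[
\sum_{h,k}b_hc_k\sum_{\ma=0}^1\big(\mathcal L(\bs)-\mathcal Z(\bs)\big)\lle(\Lambda y)^{\frac37}q^{-\frac1{14}}.
\]
By Lemma \ref{lemZ} the left-hand side is holomorphic in $\eta$. The maximum modulus principle gives the same bound at $\eta=0$. Theorem \ref{thm1} is the case $\Lambda=1$, and Theorem \ref{thm2} follows from the case $\Lambda=y$. \qed

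\subsection{Proof of Theorem \ref{thm3}}
Let $\bs_0=(\alpha,\beta,-\gamma,-\delta)$ and $\bs=\bs_0+\eta(1,2,3,4)$. As a polynomial in $\eta$, $V(\bs)$ has six zeros. So there is a circle about $\eta=0$, of radius $\asymp1/\log q$, on which $|V(\bs)|\gg(\log q)^{-6}$. By the maximum modulus principle it suffices to bound $\sum b_hc_kE_\ma(\bs;h,k)$ on this circle.

If $\Delta>q^\ve$, the second bound in \eqref{eqZb} is enough. Otherwise Lemma \ref{lemdec}, \eqref{eqbal1} and Proposition \ref{prounb} give
\[
\sum_{h,k}b_hc_kE_\ma(\bs;h,k)\lle y\,\mathcal R(C)+R^{\frac38}q^{-\frac12}+yq^{-\frac1{12}},\qquad C=\frac{y^2q^2}R,
\]
for any $1\le R\le q^{4/3}$.

Suppose that $y\le q^{1/18}$, and take $R=y^{12/5}q^{6/5}\le q^{4/3}$. Then $C\le q$, so $\mathcal R(C)\ll(C/q)^{1/4}$. The right-hand side is $\ll q^{-1/20}y^{9/10}$.

Suppose that $y^{12}\le q^{1-3\theta}$, and take $R=(y^2q^{1+\theta/2})^{8/7}\le q^{4/3}$. Then $C\ge q^{2/3}$, so $\mathcal R(C)\ll q^{\theta/2}(C/q)^{1/2}$. The right-hand side is $\ll q^{-(1-3\theta)/14}y^{6/7}$.

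These two conditions on $y$ say precisely that the corresponding entry of $\mathcal E$ is at most $1$. The theorem follows. \qed

\section{Proof of Theorem \ref{thmK}}

\subsection{Automorphic preliminaries}
Let $f$ run over the spectrum of $\Gamma_0(Q)$. This consists of orthonormal bases of the holomorphic cusp forms of even weight, the Maa{\ss} cusp forms, and the Eisenstein series. For the last of these, $\sum_f$ includes the integral over the spectral parameter. We write $t_f$ for the weight or the spectral parameter of $f$.

Let $\rho_f(n)$ and $\rho_f^*(n)$ be the Fourier coefficients at the cusps $\infty$ and $1/u$. We absorb into them the normalizing factors $|n|^{1/2}\Gamma(t_f)^{1/2}$ or $|n|^{1/2}\cosh(\pi t_f)^{-1/2}$ that appear in \cite[Lemmas 11.1 and 11.2]{GWZ25}. For $\phi\in C_c^\infty(0,\infty)$ and $m,n\ge1$, the Kuznetsov formula \cite[Theorem 1 and (1.6)]{DI82} then reads
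\begin{equation}\label{eqKuz}
\sum_{(l,v)=1}\frac{S(m\ol v,\pm n;ul)}{ul\sqrt v}\phi\Big(\frac{4\pi\sqrt{mn}}{ul\sqrt v}\Big)=e\Big(\mp\frac{n\ol u}v\Big)\sum_f\phi^\pm(f)\ol{\rho_f(m)}\rho_f^*(\pm n).
\end{equation}
Here $\phi^\pm(f)=\int_0^\infty\phi(x)\mathcal I(x)\,dx/x$. Up to a bounded constant factor, the kernel $\mathcal I(x)$ is
\begin{equation}\label{eqker}
J_{t_f-1}(x),\qquad\frac{J_{2it_f}(x)-J_{-2it_f}(x)}{\sinh\pi t_f},\qquad\text{or}\qquad\cosh(\pi t_f)K_{2it_f}(x).
\end{equation}
The first kernel belongs to the holomorphic forms, which occur only for the sign $+$. The second and third belong to the rest of the spectrum, for the signs $+$ and $-$ respectively.

Let $1\le T_1,N,n\le q^{O(1)}$. The spectral large sieve \cite[Theorem 2]{DI82} states that
\begin{equation}\label{eqLS}
\sum_{|t_f|\le T_1}\Big|\sum_{m\le N}b_m\rho_f(m)\Big|^2\lle\Big(T_1^2+\frac NQ\Big)\|b\|_2^2,
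\end{equation}
and the same holds with $\rho_f^*(\pm m)$ in place of $\rho_f(m)$. For Maa{\ss} forms we also have \cite[Lemma 12]{BM15}
\begin{equation}\label{eqBM}
\sum_{|t_f|\le T_1}|\rho_f(n)|^2\lle T_1^2+\frac{(n,Q)^{1/2}n^{1/2}}Q.
\end{equation}

By newform theory (see \cite[Section 8]{You19} for Eisenstein series), we may choose the bases so that
\[
\rho_f(n)=\sum_{d\mid(n,Q)}c_f(d)\lambda_f(n/d).
\]
Here the $c_f(d)$ are constants and the $\lambda_f(n)$ are the Hecke eigenvalues of a newform. Let $\chi_0$ be the principal character modulo its level. Write $S=S_1S_2$ with $S_1=(S,Q)$, and let $(n,SQ)=1$ and $S'\mid S_2$. Applying the Hecke relations for each $d\mid S_1$, we get
\begin{align}
\rho_f(Sn)&=\rho_f(S)\lambda_f(n),\label{eqH1}\\
\rho_f(S)&=\sum_{r\mid(S_1,S_2)}\mu(r)\chi_0(r)\lambda_f(S_2/r)\rho_f(S_1/r),\label{eqH2}\\
\rho_f(S)\lambda_f(S')&=\sum_{r\mid S'}\chi_0(r)\rho_f(SS'/r^2).\label{eqH3}
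\end{align}
The last identity uses $(SS'/r^2,Q)=S_1$. The first two identities are from \cite{BHM07}, and the third is essentially \cite[Proposition 11.4]{GWZ25}.

\subsection{The large sieve with a fixed factor}
Apart from the entry of $\mathcal A$ that involves $\theta$, the next lemma is contained in \cite[Theorems 11.3 and 11.6]{GWZ25}, which extend \cite[Theorem 13]{BM15}. We follow the argument given there.

\begin{lemma}\label{lemLS}
In the notation of Theorem \ref{thmK}, we have
\[
\sum_{|t_f|\le T_1}\Big|\sum_{m\le M}a_m\rho_f(sm)\Big|^2\lle M\mathcal A.
\]
The holomorphic forms and the Eisenstein series contribute $\lle M\mathcal A_0$.
\end{lemma}
\begin{proof}
Write $m=m_0n$ with $m_0\mid(sQ)^\infty$ and $(n,sQ)=1$. There are $\lle1$ values of $m_0\le M$, so we may fix one. Put $S=sm_0$, $M_0=M/m_0$ and
\[
P_f=\sum_{\substack{n\le M_0\\(n,sQ)=1}}a_{m_0n}\lambda_f(n).
\]
By \eqref{eqH1} we have to bound $\sum_f|\rho_f(S)P_f|^2$. Here and below $|t_f|\le T_1$.

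The Hecke relations give $P_f^2=\sum_n\beta_n\lambda_f(n)$, where $n\le M_0^2$ is coprime to $sQ$ and $\beta_n\lle M_0n^{-1/2}$. Also $S_1\le(s,Q)m_0$. Hence, for every $r\mid S_1$, \eqref{eqH1} and \eqref{eqLS} give
\begin{equation}\label{eqP}
\sum_f|\rho_f(r)P_f|^2\lle M_0\mathcal A_0,\qquad\sum_f|\rho_f(r)P_f^2|^2\lle M_0^2\Big(T_1^2+\frac{M^2}{Q_*}\Big).
\end{equation}
We have $\lambda_f(n)\ll n^\ve$ for holomorphic forms by Deligne's theorem \cite{Del74}, and trivially for Eisenstein series. For these $f$ the lemma follows from \eqref{eqH2} and the first bound in \eqref{eqP}, since $\mathcal A_0\ll\mathcal A$.

For Maa{\ss} forms we apply \eqref{eqH2} to only one of the two factors $\rho_f(S)$. The Cauchy--Schwarz inequality and the second bound in \eqref{eqP} give
\[
\sum_f|\rho_f(S)P_f|^2\lle M_0\Big(T_1^2+\frac{M^2}{Q_*}\Big)^{\frac12}\max_{S'\mid S_2}\Big(\sum_f|\rho_f(S)\lambda_f(S')|^2\Big)^{\frac12}.
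\]
We bound the last sum in two ways. By \eqref{eqH3} and \eqref{eqBM}, it is
\[
\lle T_1^2+\frac SQ\le m_0^2\Big(T_1^2+\frac s{Q_*}\Big).
\]
By the bound $\lambda_f(S')\lle S^\theta$ and \eqref{eqBM}, it is also
\[
\lle S^{2\theta}\Big(T_1^2+\frac{(S_1S)^{1/2}}Q\Big)\le m_0^2s^{2\theta}\Big(T_1^2+\frac{s^{1/2}}{Q_*}\Big).
\]
Since $m_0M_0=M$, the lemma follows.
\end{proof}

\subsection{Completion of the proof}
We apply \eqref{eqKuz} with $sm$ in place of $m$ and with $\phi(x)=W(x/T)$. By \cite[Lemma 7.1]{DI82} and Selberg's bound $|\Im t_f|\le\frac14$, we have
\begin{equation}\label{eqphi}
\phi^\pm(f)\lle\frac{1+T^{-1/2}}{1+T}
\end{equation}
for every $f$.

The three kernels in \eqref{eqker} satisfy $(x\partial_x)^2\mathcal I=p\,\mathcal I$, where $p(x)$ equals
\[
(t_f-1)^2-x^2,\qquad-4t_f^2-x^2,\qquad x^2-4t_f^2
\]
respectively. Suppose that $|p(x)|\gg T^2+|t_f|^2\ge q^{4\ve}$ on the support of $\phi$. Integration by parts replaces $\phi$ by $(x\partial_x)^2(\phi/p)$, which gains a factor $q^{2\ve}/(T^2+|t_f|^2)$. Repeating this, and then using \eqref{eqphi} and \eqref{eqLS}, we see that the total contribution of such $f$ is negligible.

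In every case this disposes of the $f$ with $|t_f|>q^{2\ve}T_1$. To the remaining $f$ we apply \eqref{eqphi} and the Cauchy--Schwarz inequality. We estimate the sum over $n$ by \eqref{eqLS} and the sum over $m$ by Lemma \ref{lemLS}, both with $q^{2\ve}T_1$ in place of $T_1$. This proves the first assertion of Theorem \ref{thmK}.

Now let the sign be $+$ and $T\ge q^{2\ve}$. For the second kernel we then have $|p(x)|\gg T^2+|t_f|^2$ for every $t_f$, including the exceptional ones. So the whole non-holomorphic spectrum is negligible, and Lemma \ref{lemLS} applies with $\mathcal A_0$ in place of $\mathcal A$. \qed

\end{document}
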